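\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\dd{\mathrm{d}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}

\title{Polar perturbations of black holes with primary scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study polar perturbations of static black holes with primary hair in a family of degenerate higher-order scalar-tensor (DHOST) theories, beyond the monopole and dipole treated so far. We compute in closed form the characteristic polynomial of the coupled scalar and tensor modes, for any direction of propagation, and test its hyperbolicity with respect to arbitrary time slicings. In the power-law theories with exponent $p\geq2$, the outcome depends on the sign of the hair. When the hair adds to the mass, as it does for all regular black holes, there is a gradient instability outside the horizon that no choice of slicing removes. When the hair lowers the mass, and the mass exceeds an explicit bound, all three modes are free of ghost and gradient instabilities outside the gravitational horizon, and they share a time function with light. This time function cannot be the scalar field. The stealth solution is unstable for either sign of its coupling. Finally, no coupling function in the family gives a regular black hole with everywhere hyperbolic perturbations, if the mass is finite and the effective metric of the axial modes is asymptotically flat.
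\end{abstract}

\section{Introduction}

Gravitational wave detections \cite{LIGO} have made it possible to compare the oscillations of black holes with the predictions of general relativity (GR). Such comparisons gain from explicit alternatives to the GR solutions, provided these alternatives are themselves stable.

DHOST theories \cite{DHOST}, which add one scalar degree of freedom to the metric, contain many exact black holes. Shift symmetry allows the scalar field to grow linearly with time on a static geometry \cite{BC}. This mechanism led to the black holes with primary hair of \cite{Hair1,Hair2,Hair3}, which belong to the beyond Horndeski subclass \cite{GLPV}. They depend on the mass and on an independent hair parameter, and the central singularity disappears when the two are suitably related.

Their perturbations have been studied one sector at a time. Charmousis, Iteanu, Langlois and Noui \cite{Axial} derived the effective metric of the axial modes, following \cite{TK,LNR}, and estimated its quasi-normal modes (see also \cite{Antoniou}). They left open the polar sector, as well as the existence of initial surfaces suitable for both light and gravitational waves. The same authors then reduced the monopole to a wave equation whose time coordinate is the scalar field, and proved its stability for suitable boundary conditions \cite{Radial}. Iteanu obtained the analogous result for the dipole \cite{Dipole}. Axial and monopole perturbations of further solutions are treated in \cite{BNI}.

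The polar multipoles $\ell\geq2$, in which the scalar and tensor degrees of freedom are coupled, have remained open. They matter because no analysis at fixed $\ell$ can detect an angular gradient instability. General even-parity conditions \cite{Boonserm} and a no-go theorem for regular black holes \cite{Peng} are known for a static scalar field, but they do not apply here. For time-dependent scalar fields, there are results on stealth solutions with constant kinetic density \cite{dRZ,TM}, on the odd sector \cite{MSV} and on the monopole \cite{KV}.

In the present work, we obtain the complete short-wavelength dynamics of the polar sector and use it to decide which of these black holes have ghost or gradient instabilities. We rely on two existing ideas. The first is Reall's gauge-independent characteristic polynomial, which in Horndeski theories is the product of a quadratic and a quartic factor \cite{Reall}. The second, due to Babichev, Charmousis, Esposito-Far\`ese and Leh\'ebel \cite{BCEL}, is that stability must be judged from the relative position of the causal cones, and not from signs in one coordinate system (see \cite{SN} for a recent application). This precaution is essential here: for one sign of the hair, the instability seen in the unitary gauge time is an artefact of the slicing, while for the other sign it is real.

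The paper is organised as follows. Section \ref{sec:bh} presents the solutions and their ADM form. We derive the characteristic polynomial in section \ref{sec:polar} and two hyperbolicity criteria in section \ref{sec:hyp}. These are applied to the hairy black holes in section \ref{sec:stab}. We conclude with a discussion, and three appendices contain supporting calculations.

\section{Black holes with primary hair}
\label{sec:bh}

\subsection{Theory and homogeneous solutions}

With $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\frac12\phi_\mu\phi^\mu$, the action is
\begin{equation}
\label{action}
S=\int\dd^4x\sqrt{-g}\left[P+F\,{}^{(4)}\!R+A_1(L_1-L_2)+\frac{A_1+F_X}{X}(L_4-L_3)\right],
\end{equation}
where $L_1=\phi_{\mu\nu}\phi^{\mu\nu}$, $L_2=(\Box\phi)^2$, $L_3=\Box\phi\,\phi^\mu\phi_{\mu\nu}\phi^\nu$ and $L_4=\phi^\mu\phi_{\mu\rho}\phi^{\rho\nu}\phi_\nu$. The functions $P$, $F$ and $A_1$ depend only on $X$ and satisfy
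\begin{equation}
\label{family}
F+2XA_1=1\,,\qquad P=2(F-1)/\lambda^2\,.
\end{equation}
The theories of \cite{Axial} have $F=1-\alpha X^p$, with $p$ a positive integer or half-integer. We keep $F$ arbitrary for now, which includes their superpositions. We set the length $\lambda$ to unity.

The scalar field is $\phi=qt+\psi(r)$, and we take $q>0$. Let us define $N=q/\sqrt{2X}$ and write
\begin{equation}
F=1+\frac{u(N)}{N}\,.
\end{equation}
Throughout the paper, a prime denotes a derivative with respect to $N$. The solutions of \cite{Hair1,Hair2,Hair3} then read $\dd s^2=-\cA\,\dd t^2+\dd r^2/\cA+r^2\dd\Omega^2$, with
\begin{equation}
\label{sol}
N^2=1+r^2\,,\quad \cA=1-\frac{2m(r)}{r}\,,\quad \frac{\dd m}{\dd r}=r^2u'\,,\quad
\frac{\dd\psi}{\dd r}=\frac{q\,w}{N\cA}\,,\quad w\equiv\sqrt{N^2-\cA}\,.
\end{equation}
We have chosen the branch of $\psi$ that is regular on the future horizon; the other one is its time reverse. The mass is $M=m(\infty)$, and the solution is regular at the centre when $m(0)=0$. We always work at radii where $F>0$ and $w>0$.

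For the power-law theories,
\begin{equation}
\label{power}
u=-\eta N^{-j}\,,\qquad j\equiv2p-1\,,\qquad \eta\equiv\alpha(q^2/2)^p\,,\qquad u'=\xi N^{-2p}\,,
\end{equation}
where $\xi=j\eta$ is the hair parameter called $\xi_p$ in \cite{Axial}. The mass is finite for $p>3/2$, and regular solutions of positive mass have $\xi>0$. The case $p=1/2$ is a stealth Schwarzschild solution. Positivity of $F$ at all radii amounts to $\eta<1$.

The effective metric of the axial modes is conformal to $-\Phi\,\dd t_*^2+F\dd r^2/\Phi+r^2\dd\Omega^2$ \cite{Axial}. In terms of $\tau\equiv\phi/q$,
\begin{equation}
\label{axial}
\Phi=\cA+Nu=T-w^2\,,\qquad T\equiv N^2F\,,\qquad \dd t_*=\dd\tau-\frac{w\,\dd r}{N\Phi}\,.
\end{equation}
The largest zero of $\Phi$ is the gravitational horizon $r_g$.

\subsection{ADM form in the unitary gauge}

Since $X>0$ everywhere, we can use $\tau$ as a coordinate, and $N$ is then the lapse. Let $\beta^i$ be the shift and $h_{ij}$ the spatial metric. From now on $\nabla_i$, $R$ and $G_{ij}$ refer to $h_{ij}$, and we use the notation
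\begin{equation}
D=\partial_\tau-\mathcal{L}_\beta\,,\qquad K_{ij}=\frac{Dh_{ij}}{2N}\,,\qquad
\Pi_{ij}=K_{ij}-Kh_{ij}\,,\qquad \cK=K^{ij}\Pi_{ij}\,.
\end{equation}
As recalled in Appendix \ref{app:adm}, the action takes the form \cite{GLPV}
\begin{equation}
\label{adm}
S=\int\dd\tau\,\dd^3x\sqrt h\,\big[N\cK+U(N)R+W(N)\big]\,,\qquad U=NF\,,\quad W=NP\,.
\end{equation}
For the family \eqref{family}, $U=N+u$ and $W=2u$. The background metric becomes
\begin{equation}
\dd s^2=-N^2\dd\tau^2+\left(\frac{\dd r}{N}+w\,\dd\tau\right)^2+r^2\dd\Omega^2\,,
\end{equation}
whose slices are unit hyperbolic spaces, as noticed in \cite{Radial}. Writing $w_r=\dd w/\dd r$, we thus have
\begin{equation}
\label{bgd}
R=-6\,,\quad G_{ij}=h_{ij}\,,\quad |\nabla N|=r\,,\quad DN=-rw\,,\quad K_r=-w_r\,,\quad K_\perp=-\frac wr\,,
\end{equation}
where $K_r$ and $K_\perp$ are the radial and angular eigenvalues of $K^i_j$.

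\section{Polar perturbations}
\label{sec:polar}

In this section we first work with arbitrary functions $U$, $W$ and an arbitrary solution of \eqref{adm}. We specialise to the black holes at the end.

\subsection{Equations of motion: second order system}

Varying \eqref{adm} with respect to $N$, $\beta^i$ and $h_{ij}$ gives
\begin{align}
E&=U'R+W'-\cK\,,\qquad\qquad E_i=2\nabla^j\Pi_{ij}\,,\label{eom1}\\
E^i_j&=-(D+NK)\Pi^i_j+\tfrac12(N\cK+W)\delta^i_j-UG^i_j+\nabla^i\nabla_jU-\delta^i_j\nabla^2U\,.\label{eom2}
\end{align}
The equation of the scalar field is the combination
\begin{equation}
\label{combination}
\cE\equiv(D+NK)E-2K^j_iE^i_j-U'\left(N\nabla^iE_i+2E_i\nabla^iN\right).
\end{equation}
With $N_i\equiv\nabla_iN$ and $v\equiv NU'-U$, it reduces to (see Appendix \ref{app:adm})
\begin{equation}
\label{scalar}
\cE=(U''R+W'')\,DN-2U''\,\Pi^{ij}N_iN_j-2v\,K^{ij}G_{ij}+(NW'-W)K\,.
\end{equation}

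The unitary gauge perturbations do not all carry the same number of derivatives. To remedy this, we introduce a St\"uckelberg field $\pi$ and write
\begin{equation}
\label{stuck}
\delta N=\nu-D\pi\,,\qquad
\delta\beta^i=b^i+N\nabla^i(U'\pi)-U'\pi N^i\,,\qquad
\delta h_{ij}=\gamma_{ij}-2\pi K_{ij}\,.
\end{equation}
This parametrisation is redundant, so it adds a fourth gauge symmetry to the spatial diffeomorphisms. It is the adjoint of \eqref{combination}, and the quadratic action is therefore
\begin{equation}
S_2=\frac12\int\dd\tau\,\dd^3x\sqrt h\left(\nu\,\delta E+b^i\delta E_i+\gamma_{ij}\,\delta E^{ij}+\pi\,\delta\cE\right).
\end{equation}
Inserting \eqref{stuck} into the definition of $K_{ij}$, the terms in $D\pi$ cancel. Up to terms in which the perturbations are not differentiated,
\begin{equation}
\label{dK}
\delta K_{ij}=\kappa_{ij}-\nabla_i\nabla_j(U'\pi)\,,\qquad \kappa_{ij}\equiv\frac{1}{2N}\left(D\gamma_{ij}-2\nabla_{(i}b_{j)}\right).
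\end{equation}

All the linearised equations are now of second order. We write $\simeq$ for equality of their second order terms, and $\delta R[\gamma]$, $\delta G_{ij}[\gamma]$ for the curvature perturbations due to $\gamma_{ij}$ alone.
\begin{itemize}
\item In $\delta E$, the terms $\pm2U'\Pi^{ij}\nabla_i\nabla_j\pi$ coming from $\cK$ and $R$ cancel, so $\delta E\simeq U'\delta R[\gamma]$.
\item In $\delta E_i$, the derivatives of $U'\pi$ form a commutator, so $\delta E_i\simeq2\nabla^j(\kappa_{ij}-\kappa h_{ij})$.
\item In $\delta E^{ij}$, the third derivatives of $\pi$ cancel between $-D\delta\Pi^{ij}$ and the last two terms of \eqref{eom2}. The terms without $\pi$ are $-D(\kappa^{ij}-\kappa h^{ij})-U\delta G^{ij}[\gamma]+U'(\nabla^i\nabla^j-h^{ij}\nabla^2)\nu$.
\item Equation \eqref{scalar} contains no derivative of $K_{ij}$ or of the curvature, and only first derivatives of $N$. Hence $\delta\cE\simeq\cQ\,\pi+U''(DN)\,\delta R[\gamma]-2vK^{ij}\delta G_{ij}[\gamma]$, for a second order operator $\cQ$ computed below.
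\end{itemize}
The second derivatives of $\pi$ in $\delta E^{ij}$ are fixed by the last item, because the linearised operator derives from an action and is symmetric. The two-derivative part of the Lagrangian is thus
\begin{equation}
\label{L2}
L_2\simeq N(\kappa_{ij}\kappa^{ij}-\kappa^2)-\left(\tfrac12U\gamma^{ij}+2v\pi K^{ij}\right)\delta G_{ij}[\gamma]
+\left(U'\nu+U''(DN)\pi\right)\delta R[\gamma]+\tfrac12\pi\cQ\pi\,.
\end{equation}

\subsection{Characteristic polynomial}

We now substitute $\nabla_i\to ik_i$ and $D\to-i\Omega$, where $\Omega=\omega+\beta^ik_i$ and $\omega$ is conjugate to $\tau$. Let $a,b,c$ be orthonormal indices in the plane orthogonal to $k_i$. The curvature perturbations are
\begin{equation}
\label{curv}
\delta R[\gamma]=k^2\gamma_{cc}\,,\qquad \delta G_{ab}[\gamma]=\tfrac12k^2(\gamma_{ab}-\delta_{ab}\gamma_{cc})\,,\qquad k^j\delta G_{ij}[\gamma]=0\,.
\end{equation}
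From \eqref{stuck}, \eqref{dK} and \eqref{curv}, the second derivatives of $\pi$ enter $\delta\cE$ through
\begin{gather}
\delta(DN)\to\Omega^2\pi\,,\qquad \delta N_i\to-\Omega k_i\pi\,,\qquad \delta K_{ij}\to U'k_ik_j\pi\,,\nonumber\\
\delta R\to2\Pi^{ij}k_ik_j\pi\,,\qquad K^{ij}\delta G_{ij}\to2k^2\det(K_{ab})\,\pi=2C^{ij}k_ik_j\pi\,,
\end{gather}
where $C^{ij}$ is the cofactor matrix of $K_{ij}$ in an orthonormal frame. This gives
\begin{align}
\label{Qgen}
\cQ={}&(U''R+W'')\Omega^2+4U''\Omega\,\Pi^{ij}N_ik_j+2U''(DN)\Pi^{ij}k_ik_j+2U'U''\left[k^2N_iN^i-(k^iN_i)^2\right]\nonumber\\
&-2v\left(U'G^{ij}+2C^{ij}\right)k_ik_j+U'(NW'-W)k^2\,.
\end{align}

A covector is characteristic when the symbol of \eqref{L2} has a kernel that is not pure gauge \cite{Reall}. We assume $U'\neq0$. For $k\neq0$, spatial diffeomorphisms allow us to set $k^j\gamma_{ij}=0$. The fourth symmetry shifts $b_i$ by a multiple of $NU'k_i$ and allows us to set $k^ib_i=0$. In this gauge $b_a$ appears only through $k^2|b_a|^2/(2N)$, so it vanishes. The equation of $\nu$ imposes $\gamma_{cc}=0$, and that of $\gamma_{cc}$ determines $\nu$. What remains involves $\pi$ and the traceless part $\hat\gamma_{ab}$:
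\begin{equation}
\label{Lred}
L_2\to\frac{\cG}{4N}|\hat\gamma_{ab}|^2-vk^2\hat K_{ab}\,\mathrm{Re}(\bar\pi\hat\gamma_{ab})+\frac12\cQ|\pi|^2\,,\qquad \cG\equiv\Omega^2-NUk^2\,,
\end{equation}
where $\hat K_{ab}$ is the traceless part of $K_{ab}$. The eliminated fields contribute a factor $U'^2k^8$ to the determinant, which is the square of the Jacobian of the gauge conditions. The characteristic polynomial is therefore $\cG\cP$, with
\begin{equation}
\label{Pgen}
\cP=\cG\cQ-2Nv^2k^4\hat K_{ab}\hat K_{ab}\,.
\end{equation}
This is a quadratic times a quartic, as expected from \cite{Reall}.

\subsection{The case of the hairy black holes}

Let $k_r$ be the orthonormal radial component of the wave vector and $k_\perp$ the norm of its angular part. For a large multipole, $k_\perp\simeq\ell/r$. We have $\Omega=\omega+wk_r$, and the eigenvalues of $\hat K_{ab}$ are $\pm\Delta k_\perp^2/(2k^2)$, where $\Delta\equiv K_r-K_\perp$.

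The component of $\hat\gamma_{ab}$ orthogonal to $\hat K_{ab}$ is odd under reflection in the plane containing $k_i$ and the radial direction. It is the axial mode, and it obeys $\cG=0$. The other component and $\pi$ are the two polar modes.

We now insert \eqref{bgd} into \eqref{Qgen}. Here $v=Nu'-u$, $U''R+W''=-4u''$ and $NW'-W=2v$, so the term in $G^{ij}$ cancels the last term. The radial and angular eigenvalues are $(2w/r,\;w_r+w/r)$ for $\Pi^{ij}$ and $(w^2/r^2,\;ww_r/r)$ for $C^{ij}$. The terms that contain $u''$ but not $k_\perp$ combine into $-4u''(\Omega-wk_r)^2=-4u''\omega^2$. Finally, \eqref{sol} gives
\begin{equation}
w^2=r^2(1+y)\,,\qquad ww_r=r\left(1+u'-\frac y2\right),\qquad y\equiv\frac{2m}{r^3}\,.
\end{equation}
In summary, the polar modes are governed by
\begin{equation}
\label{P}
\boxed{\;\cP=\cG\cQ-\cM k_\perp^4\,,\quad
\cG=(\omega+wk_r)^2-T(k_r^2+k_\perp^2)\,,\quad
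\cQ=a_0\omega^2-a_rk_r^2-a_\perp k_\perp^2\;}
\end{equation}
with the coefficients
\begin{gather}
a_0=-4u''\,,\qquad a_r=4v(1+y)\,,\qquad a_\perp=4v\left(1+u'-\frac y2\right)+r^2(2+y)\,u''\,,\label{coef}\\
\cM=Nv^2\Delta^2\,,\qquad \Delta=\frac{3y/2-u'}{\sqrt{1+y}}=\frac{3m-r^3u'}{r^2w}\,.\label{mix}
\end{gather}
No expansion in the hair or in $1/r$ has been made. Since $\dd(3m-r^3u')/\dd r=-r^4u''/N$, the function $\Delta$ has at most one zero on any interval where $u''\neq0$.

Known results provide several checks. The cone $\cG=0$ is that of the axial effective metric \eqref{axial}. For $k_\perp=0$ and a power law, $\cQ=0$ gives $\dd r/\dd\tau=\pm N^2w/(r\sqrt{2p-1})$, which is the speed of the monopole and of the dipole \cite{Radial,Dipole}. For $p=1/2$ we find $a_0=0$, in agreement with the absence of a propagating monopole or dipole found there. The angular coefficient is checked in Appendix \ref{app:flat}.

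An invertible conformal-disformal transformation with $X$-dependent coefficients \cite{BLN} acts in the unitary gauge as an algebraic redefinition of $N$ and $h_{ij}$. It maps linear perturbations to linear perturbations. Our results on the three gravitational modes therefore extend to the $c_g=c$ and Horndeski frame solutions of \cite{Axial}, wherever the transformation is invertible.

\section{Hyperbolicity conditions}
\label{sec:hyp}

The polynomial $\cP$ is hyperbolic with respect to a real covector $e$ if $\cP(e)\neq0$ and, for every real covector $\zeta$, all the roots $s$ of $\cP(\zeta+se)$ are real. If this fails for the normal $e$ of a slicing, some real wave vectors on the slices have complex frequencies, with a growth rate proportional to the wave number. This is what we call a gradient instability. It is the classical obstruction to a well-posed initial value problem \cite{Lax,Mizohata}. We say that $\cP$ is \emph{non-hyperbolic} at a given radius if it fails for every $e$.

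Radial covectors, those with $k_\perp=0$, are written $(\omega,k_r)$. The restrictions of $\cG$ and $\cQ$ to them are denoted by $\cG_0$ and $\cQ_0$.

\subsection{An obstruction valid for all slicings}

We use a theorem of G\aa rding \cite{Garding}. If a homogeneous polynomial is hyperbolic with respect to $e$, then the connected component $\Gamma$ of $\{\cP\neq0\}$ containing $e$ is convex, and the polynomial is hyperbolic with respect to every element of $\Gamma$.

Suppose that $\cP$ is hyperbolic with respect to some $e$. Rotations about the radial direction preserve $\cP$ and form a connected group, so they preserve $\Gamma$. Averaging $e$ with its image under a half-turn gives a radial element of $\Gamma$. The radial elements of $\Gamma$ thus form a sector $\Sigma$, which is a connected component of $\{\cG_0\cQ_0\neq0\}$ in the plane $(\omega,k_r)$.

Take $e\in\Sigma$, and let $\zeta$ be a unit angular covector. Then $\cP(\zeta+se)=0$ reads
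\begin{equation}
(\cG_0s^2-T)(\cQ_0s^2-a_\perp)=\cM\,,
\end{equation}
with $\cG_0$ and $\cQ_0$ evaluated at $e$. Both solutions for $s^2$ must be real and non-negative. Their sum, product and discriminant therefore satisfy, everywhere on $\Sigma$,
\begin{equation}
\label{three}
\frac{T}{\cG_0}+\frac{a_\perp}{\cQ_0}\geq0\,,\qquad
\frac{Ta_\perp-\cM}{\cG_0\cQ_0}\geq0\,,\qquad
\left(\frac{T}{\cG_0}-\frac{a_\perp}{\cQ_0}\right)^2+\frac{4\cM}{\cG_0\cQ_0}\geq0\,.
\end{equation}

Now assume $a_\perp<0$ and $\cM>0$. The second inequality gives $\cG_0\cQ_0<0$, and the first then gives $\cG_0>0>\cQ_0$. Suppose that only $\cG_0$ vanishes on one edge of $\Sigma$, and only $\cQ_0$ on the other. The positive functions $T/\cG_0$ and $a_\perp/\cQ_0$ then diverge on opposite edges, so they are equal somewhere in $\Sigma$. The third inequality fails at that point, which is a contradiction.

The edges are necessarily of this type in two situations.
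\begin{itemize}
\item[(a)] $\Phi>0$, $a_0>0$ and $a_r>0$. Both $\cG_0$ and $\cQ_0$ are then positive on the $\omega$ axis and negative on the $k_r$ axis, since $\cG_0(0,1)=-\Phi$. Each changes sign once in every quadrant. A sector where their signs differ thus has one edge of each kind.
\item[(b)] $a_0a_r>0$ and $|w-\sqrt T|<\sqrt{a_r/a_0}<w+\sqrt T$. The null lines $\omega/k_r=-w\pm\sqrt T$ and $\omega/k_r=\pm\sqrt{a_r/a_0}$ then alternate.
\end{itemize}
We have proved the following criterion.

\medskip\noindent\textbf{Criterion I.} \emph{If $a_\perp<0$, $\cM>0$, and either (a) or (b) holds, then $\cP$ is non-hyperbolic.}

\subsection{A sufficient condition}

Up to a rescaling of the fields, the polar part of \eqref{Lred} is described by the symmetric matrix
\begin{equation}
\mathbf M(\zeta)=\begin{pmatrix}\cG&\sqrt{\cM}\,k_\perp^2\\ \sqrt{\cM}\,k_\perp^2&\cQ\end{pmatrix},\qquad \det\mathbf M=\cP\,,
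\end{equation}
whose entries are quadratic in $\zeta$. Suppose that $Ta_\perp>\cM$. Suppose also that $\cG_0$ and $\cQ_0$ are both positive at a radial covector $e_+$ and both negative at another one, $e_-$.

Then $\mathbf M(e_+)$ is positive definite. Let $\zeta\neq0$ be the sum of a multiple of $e_-$ and an angular covector. We have $\cG\leq-Tk_\perp^2$ and $\cQ\leq-a_\perp k_\perp^2$, so $\mathbf M(\zeta)$ is negative definite. If $\mathbf M(\zeta+se_+)$ annihilates a vector $Y\neq0$, then $Y^\dagger\mathbf M(\zeta+se_+)Y=0$. This is a real quadratic equation for $s$, with positive leading term and negative constant term, so $s$ is real. Every real covector is such a $\zeta$ (or zero) plus a multiple of $e_+$, which proves hyperbolicity.

The same two sign properties state that the kinetic and gradient energies of the principal Lagrangian are positive, in local coordinates adapted to $e_\pm$. They hold for the axial mode too, since $\cG$ is a diagonal entry of $\mathbf M$. We thus obtain an extension of the cone criterion of \cite{BCEL} to coupled modes.

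\medskip\noindent\textbf{Criterion II.} \emph{If $Ta_\perp>\cM$ and the covectors $e_\pm$ exist, then $\cG\cP$ is hyperbolic with respect to $e_+$, and none of the three modes is a ghost.}

\section{Stability of the hairy black holes}
\label{sec:stab}

For the power law \eqref{power}, let $f\equiv1-F=\eta N^{-2p}$. Then $u'=jf$, $v=2pNf$ and $u''=-2pjf/N$, and the coefficients become
\begin{equation}
\label{coefp}
(a_0,\,a_r,\,a_\perp)=\frac{8pf}{N}\left(j,\;\frac{N^2w^2}{r^2},\;B\right),\qquad
Ta_\perp-\cM=4pNf\left(2FB-pfN^2\Delta^2\right),
\end{equation}
where
\begin{equation}
\label{B}
B=1-\frac{j-2}{2}\,r^2-\frac{2+(j+2)r^2}{4}\,y+jfN^2\,.
\end{equation}
At large $r$, the sign of $B$ is set by $j-2=2p-3$. The condition for the hair to have a finite mass is therefore also the condition for $B$ to become negative.

\subsection{Theories with $p\geq2$}

\subsubsection*{Case $\xi>0$}

Here $a_0$, $a_r$ and $U'$ are positive, and $\cM>0$ except at one radius at most. As $r\to\infty$, we have $\Phi\to1$ and $B\to-\infty$. Criterion I(a) therefore applies at large radius, whatever the mass.

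The unstable region can be made explicit. Take $\eta<1$, $r\geq2$ and $m(r)\geq0$. Since $j\geq3$, we have $jfN^2<j\,5^{(1-j)/2}\leq3/5$, so that $B<1-2+3/5<0$. The condition $m\geq0$ holds everywhere for regular solutions. It also holds outside any gravitational horizon, because $\cA(r_g)=\eta N^{1-j}<1$ and $m$ increases with $r$. Restoring $\lambda$, we conclude as follows.

\medskip\noindent\emph{For $p\geq2$ and $\xi>0$, the polar perturbations are non-hyperbolic at all sufficiently large radii. If $\eta<1$ and the solution has a gravitational horizon, they are non-hyperbolic for all $r>\max(r_g,2\lambda)$, with the possible exception of one radius.}

\medskip
This covers every regular black hole and every soliton of positive mass in these theories. The mechanism can be read off section \ref{sec:hyp}. Without the mixing term, the two polar modes would both be hyperbolic in a sector where $\cG_0>0>\cQ_0$, but the scalar would be a ghost there. Their cones intersect, and the mixing turns the intersection into a pair of complex frequencies.

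For $M>0$ and $r\to\infty$, the growth rate at the intersection, measured with the time $t_*$, is (see Appendix \ref{app:rate})
\begin{equation}
\label{rate}
\mathrm{Im}\,\omega\simeq3\sqrt{\frac{p\,\eta\,d_0}{4d_0-2}}\left(\frac\lambda r\right)^{p+3}\frac{M}{r^2}\;\ell\,,\qquad d_0=p-1+\sqrt{p^2-\tfrac14}\,.
\end{equation}
It is small at fixed $\ell$, but unbounded as $\ell\to\infty$.

\subsubsection*{Case $\xi<0$}

We assume $M>0$. Now $f<0$, $F>1$, and $a_0$ and $a_r$ are negative. From \eqref{sol} and \eqref{axial},
\begin{equation}
\frac{\dd(r\Phi)}{\dd r}=1+|f|\left(N^2+2p\,r^2\right)>0\,.
\end{equation}
Since $r\Phi$ is negative at the centre, there is a unique gravitational horizon, and it is a simple zero of $\Phi$. For $\rho\geq r$ we have $N(\rho)/N(r)\leq\rho/r$, which implies
\begin{equation}
\label{mbound}
m(r)-M=\int_r^\infty\rho^2|u'|\,\dd\rho\;\geq\;\frac{j}{j-2}\,|f|\,r^3\,.
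\end{equation}
Two consequences follow. First, $\Phi=1-2m/r+N^2|f|$ is smaller than $1-2M/r$ for $r\geq1$, so $r_g>2M$ whenever $2M\geq1$. Second, $|u'|<(j-2)y/2$ and $|f|<y/2$.

Consider a radius such that $r\geq r_g$ and $r^2\geq2p=j+1$. There,
\begin{equation}
0\leq\Phi=1-r^2y+N^2|f|<1-\tfrac12(r^2-1)\,y\,.
\end{equation}
Hence $\Phi<1$ and $y<2/j$. It follows that
\begin{equation}
U'>1-\frac{j-2}{j}>0\,,\qquad |\Delta|<\frac{j+1}{2}\,y<\frac43\,,\qquad B<-j|f|N^2\,,
\end{equation}
where the last bound uses \eqref{B} and $(j-2)r^2\geq4$. Since $2j/p\geq3>\Delta^2$, we obtain
\begin{equation}
-2FB>2j|f|N^2>p|f|N^2\Delta^2\,.
\end{equation}
According to \eqref{coefp}, this is the condition $Ta_\perp>\cM$.

It remains to find the covectors of Criterion II. For $r>r_g$, we take $e_+=(\Phi,w)$, which is proportional to $\dd t_*$, and $e_-=(-w,1)$. They give
\begin{align}
\cG_0(e_+)&=T\Phi>0\,, & \cQ_0(e_+)&=|a_0|\left(\frac{N^2w^4}{j\,r^2}-\Phi^2\right)>0\,,\\
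\cG_0(e_-)&=-T<0\,, & \cQ_0(e_-)&=-|a_0|\,w^2\left(1-\frac{N^2}{j\,r^2}\right)<0\,.
\end{align}
For $\cQ_0(e_+)$ we have used $N^2w^4/(jr^2)>r^4/j>1>\Phi^2$. Moreover, the norm of $e_+$ in the background metric is $w^2-T^2/N^2$, which is negative because $T>N^2$ and $T>w^2$. Restoring $\lambda$, we have established the following.

\medskip\noindent\emph{For $p\geq2$, $\xi<0$ and $M\geq\sqrt{p/2}\,\lambda$, there is no ghost and no gradient instability at any $r>r_g$. The surfaces of constant $t_*$ are spacelike there for light, for the axial mode and for both polar modes. For smaller positive masses, the same holds for $r>\max(r_g,\sqrt{2p}\,\lambda)$.}

\medskip
There is no restriction on $|\xi|$. This provides, for these black holes, the common slicing asked for in \cite{Axial}. In particular, the change of causal character of the $t_*$ slices near $r_g$, pointed out there, does not occur for this sign of the hair.

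Under the same mass bound, the exterior is also shielded from the interior. Just inside $r_g$, the covector $(0,1)$, which is the limit of $e_+$ at the horizon up to normalisation, satisfies $\cG_0=-\Phi>0$ and $\cQ_0=-a_r>0$. The other inequalities persist by continuity. The radius is therefore a time function for all the modes there, and it decreases towards the future.

Some lower bound on the mass is needed. Take $p=2$ and $r=1$, and let $M\to0^+$ and $\xi\to0^-$. Then $B\to1/2$, $w\to1$, $T\to2$ and $a_r/a_0\to2/3$. Criterion I(b) applies, so light black holes with weak hair are non-hyperbolic outside their horizon.

\subsubsection*{The scalar field as a time coordinate}

In both regions described above, $(Ta_\perp-\cM)/a_0$ is negative. For $k_r=0$, the two solutions $\omega^2$ of $\cP=0$ then have a negative product. Thus $\cP$ is not hyperbolic with respect to $\dd\tau$, \emph{for either sign of $\xi$}.

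This does not contradict the positivity results of \cite{Radial,Dipole}. At fixed $\ell$ the problem is two-dimensional, and the radial characteristics do not determine which direction is time. The angular term settles the question. For $\xi<0$, the two radial scalar rays outside $r_g$ obey
\begin{equation}
N\frac{\dd t_*}{\dd r}=\pm\sqrt{\frac{a_0}{a_r}}-\frac w\Phi<0\,.
\end{equation}
Both are ingoing. The ray that moves outwards as $\tau$ increases is in fact travelling into the past.

The effect is fully explicit for $M=0$ at leading order in $\xi$. We show in Appendix \ref{app:flat} that the scalar equation then has the exact solutions
\begin{equation}
\label{exact}
\delta\phi\propto\left(\frac rN\right)^{\ell}Y_{\ell m}\,e^{-i\omega\tau}\,,\qquad
\omega^2=-\frac{2p-3}{2(2p-1)}\,\ell(\ell-1)\,.
\end{equation}
They grow with $\tau$ for every $\ell\geq2$. The monopole and the dipole are the only exceptions.

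\subsection{Theories with $p\leq3/2$}

\subsubsection*{Case $p=1/2$}

For the stealth solution, $u=-\eta$ is constant. Equation \eqref{coef} gives $a_0=0$, $a_r=4\eta(1+y)$ and $a_\perp=4\eta(1-M/r^3)$. For $r^3>M>0$, the first inequality in \eqref{three} reads
\begin{equation}
\frac T{\cG_0}\geq\frac{a_\perp}{a_rk_r^2}>0\,.
\end{equation}
It requires $\cG_0>0$ on $\Sigma$. But the region $\cG_0>0$ is cut by the line $k_r=0$, on which $\cQ_0$ vanishes. This line is then an edge of $\Sigma$, and the inequality fails near it. \emph{The stealth black hole is non-hyperbolic for all $r^3>M\lambda^2$, whatever the sign of $\alpha$.}

\subsubsection*{Cases $p=1$ and $p=3/2$}

These solutions do not have a finite mass, and we only consider large radii. There $B\sim r^2/2$ for $p=1$ and $B\to1$ for $p=3/2$. Condition (b) holds, because $w-\sqrt T\to0$ and $a_r/a_0\sim r^2/j$. For $\xi<0$, Criterion I shows that the perturbations are non-hyperbolic. For $\xi>0$, we have $Ta_\perp>\cM$ since $fN^2\Delta^2\to0$, and the alternating null lines provide $e_\pm$, so Criterion II applies. The viable sign is thus opposite to that found for $p\geq2$.

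\subsection{Regular black holes with a general coupling}

One may hope to save the regular black holes by superposing several powers, or by choosing $u$ freely. Let $u$ be any smooth function such that $M$ is finite and $u\to0$ at infinity. The second assumption is needed for the axial effective metric to be asymptotically flat, since $\Phi=\cA+Nu$. Suppose that $\cP$ is hyperbolic at every $r>r_1$, with respect to a covector that may depend on $r$.

The form $\cQ_0$ cannot be definite, since $\cG_0\cQ_0$ must have real roots. Hence $a_0a_r\geq0$. As $v'=Nu''$, this means that $v^2$ is non-increasing. If $v$ vanished at some radius, it would vanish at all larger radii, and $\cP$ would be identically zero there. So $v$ has a fixed sign.

Assume $v>0$. Then $u''\leq0$, and $u\to0$ implies that $u'$ is non-negative and non-increasing. The convergence of $\int r^2u'\,\dd r$ gives $u'=o(N^{-3})$ and $u=o(N^{-2})$. Therefore $N^2v\to0$ and $\Phi\to1$. On the other hand, \eqref{coef} gives
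\begin{equation}
a_\perp=4v\left[1+O(N^{-3})\right]+2Nv'\left[1+O(N^{-2})\right].
\end{equation}
If $a_\perp$ were non-negative for all large $N$, we would have $(\ln v)'\geq-2/N-O(N^{-3})$, and $N^2v$ would stay bounded away from zero. There are thus intervals, at arbitrarily large radius, on which $a_\perp<0$. On these intervals $u''<0$, so $a_0>0$ and $\Delta$ has at most one zero. Criterion I(a) then gives a contradiction.

Hence $v<0$ and $u''\geq0$. Together with $u\to0$, this gives $u'\leq0$. We have reached the following conclusion.

\medskip\noindent\emph{In any theory \eqref{family} with $u\to0$ at infinity, a solution \eqref{sol} of finite mass can be hyperbolic for all $r>r_1$ only if $m(r)$ is non-increasing there. A regular solution that is hyperbolic everywhere thus has $m\leq0$ and $\cA\geq1$, and it is not a black hole.}

\medskip
The assumption $u\to0$ cannot be dropped. A constant in $u$ is a $\sqrt X$ term, which leaves the metric unchanged \cite{Axial} but contributes to $v$. Consider the regular solution of the theory
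\begin{equation}
u=-\frac12-\frac{5L^3}{(N+L)^4}\,,\qquad L\gg1\,.
\end{equation}
Its mass is finite. It is a black hole, because $2m(L)/L\to40\int_0^1x^2(1+x)^{-5}\dd x=25/24$ as $L\to\infty$. Uniformly in $r$, the quantities $u'$, $y$ and $\Delta$ are $O(L^{-2})$, while $N^2u''$ and $v-\frac12$ are $O(L^{-1})$. Hence $F>1/4$, $a_0>0$, $a_\perp=2+O(L^{-1})$ and $\cM=N\,O(L^{-4})$. Criterion II then holds at all radii, with $e_+=(1,0)$ and $e_-=(-w,1)$. The price is that $\Phi\to-\infty$, so that gravitational waves cannot reach infinity.

\section{Discussion}

We have derived the characteristic polynomial of all linear perturbations of black holes with primary hair, including the coupling between the two polar modes. Among the power-law theories with solutions of finite mass, it leaves a single viable branch: $p\geq2$ and $\xi<0$. The solutions with $\xi>0$, which include all the regular black holes, and the stealth solution have a gradient instability in every slicing. For regular black holes the obstruction extends to arbitrary coupling functions, under the assumptions of the last subsection. It complements the theorem of \cite{Peng}, which lists a time-dependent scalar field among the possible ways out.

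These results select which of the axial spectra computed in \cite{Axial,Antoniou} belong to a viable background. They also bear on the future computation of polar quasi-normal modes. On the viable branch both radial scalar characteristics are ingoing, so the data for the scalar mode must be supplied from infinity, and no boundary condition at the singularity should enter.

Our analysis has three limitations. First, it concerns the principal part of the equations. For $\xi<0$ we have excluded ghost and gradient instabilities, but we have not proved global stability against modes of finite wavelength. Second, the bound $M\geq\sqrt{p/2}\,\lambda$ is sufficient and is not claimed to be optimal. Third, we have treated \eqref{action} as an exact classical theory. If it is regarded as an effective theory with a cutoff, the rate \eqref{rate} may be very slow for $r\gg\lambda$. The opposite signs of the scalar and tensor kinetic terms for $\xi>0$ remain, however, whatever the size of the mixing.

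Finally, \eqref{Qgen} and \eqref{Pgen} do not assume any symmetry of the background. They apply to every solution of \eqref{adm} with a timelike scalar gradient, and could be used for rotating or collapsing configurations.

\appendix

\section{ADM action and scalar equation}
\label{app:adm}

Let $n^\mu$ be the unit normal to the slices and $a^\mu$ its acceleration. With $\varrho=\sqrt{2X}$ and $\dot\varrho=n^\mu\partial_\mu\varrho$, we have $\phi_\mu=-\varrho n_\mu$ and
\begin{equation}
\phi_{\mu\nu}=-\varrho K_{\mu\nu}+\varrho\,(a_\mu n_\nu+n_\mu a_\nu)+\dot\varrho\,n_\mu n_\nu\,.
\end{equation}
Setting $J=\varrho^2a_\mu a^\mu+\varrho\dot\varrho K$, one finds $L_1-L_2=2X\cK-2J$ and $L_4-L_3=2XJ$. The Gauss equation and an integration by parts turn $F\,{}^{(4)}\!R$ into $F(R+\cK)-2F_XJ$. The terms in $J$ cancel in \eqref{action}, leaving $(F+2XA_1)\cK+FR+P$. This is \eqref{adm}.

To obtain \eqref{scalar}, we use $D\cK=2K^j_iD\Pi^i_j$ and
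\begin{align}
DR&=-2NK^{ij}R_{ij}+2\nabla_i\nabla_j(N\Pi^{ij})\nonumber\\
&=-2NK^{ij}G_{ij}-NKR+2\Pi^{ij}\nabla_i\nabla_jN+N\nabla^iE_i+2E_iN^i\,.
\end{align}
The first two terms of \eqref{combination} are
\begin{align}
(D+NK)E&=(U''R+W'')DN+U'DR-2K^j_iD\Pi^i_j+NK(U'R+W'-\cK)\,,\\
-2K^j_iE^i_j&=2K^j_iD\Pi^i_j+NK\cK-KW+2UK^{ij}G_{ij}-2\Pi^{ij}\nabla_i\nabla_jU\,.
\end{align}
Adding them, subtracting the terms in $E_i$, and using $\nabla_i\nabla_jU=U'\nabla_i\nabla_jN+U''N_iN_j$ gives \eqref{scalar}.

\section{An exactly solvable limit}
\label{app:flat}

For $M=0$ and at leading order in $\xi$, the scalar is a test field on Minkowski space. Its level sets are hyperboloids, with $w=r$ and $K^i_j=-\delta^i_j$. We write $r=\sinh\chi$, so that $N=\cosh\chi$ and $D=\partial_\tau-r\partial_\chi$. The scalar equation is
\begin{equation}
\label{Eflat}
\cE=u''\left[(R+2)DN-2\Pi^{ij}N_iN_j\right]-2v\left[K^{ij}G_{ij}-K\right]=0\,,
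\end{equation}
and each bracket vanishes on the background. In flat spacetime, the Gauss equation gives $R=\cK$ and $K^{ij}G_{ij}=3\det K^i_j$.

A perturbation is a normal displacement $\epsilon\propto N\delta\phi$ of the slices, under which
\begin{equation}
\delta h_{ij}=-2\epsilon h_{ij}\,,\quad \delta K^i_j=\nabla^i\nabla_j\epsilon-\epsilon\,\delta^i_j\,,\quad
\delta N=D\epsilon\,,\quad \delta\beta^i=\epsilon N^i-N\nabla^i\epsilon\,.
\end{equation}
Consequently,
\begin{gather}
\delta R=4(\nabla^2-3)\epsilon\,,\qquad \delta(K^{ij}G_{ij}-K)=2(\nabla^2-3)\epsilon\,,\nonumber\\
\delta(DN)=D^2\epsilon+rN\partial_\chi\epsilon-r^2\epsilon\,,\qquad
\delta(\Pi^{ij}N_iN_j)=r^2(\partial_\chi^2-\nabla^2+6)\epsilon+4r\,\partial_\chi D\epsilon\,.
\end{gather}
Using $v/u''=-N^2/j$, the linearisation of \eqref{Eflat} for a multipole $\ell$ is
\begin{equation}
\label{wave}
\partial_\tau^2\epsilon=\frac{N^2}{j}(\nabla^2-3)\epsilon-rN\partial_\chi\epsilon+r^2\epsilon+\frac{\ell(\ell+1)}{2}\,\epsilon\,.
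\end{equation}
Its angular coefficient, $N^2/j-r^2/2$, agrees with $a_\perp/a_0=B/j$ in this limit.

The function $\epsilon=r^\ell N^{1-\ell}Y_{\ell m}$ satisfies $(\nabla^2-3)\epsilon=-\ell(\ell-1)\epsilon/N^2$ and $rN\partial_\chi\epsilon-r^2\epsilon=\ell\epsilon$. This yields \eqref{exact}. The static solutions $\ell=0$ and $\ell=1$ are the time and space translations of the background. The existence of the second one confirms the coefficient of the last term in \eqref{wave}, which is the term responsible for the instability.

With $r=\tan x$, the function $rN^{-p}\epsilon$ obeys a Schr\"odinger equation in the coordinate $\sqrt j\,x$, with the P\"oschl--Teller potential
\begin{equation}
V_\ell=\frac1j\left[\frac{\ell(\ell+1)}{\sin^2x}+\frac{(p-2)(p-3)}{\cos^2x}-(p-1)^2\right]-\frac{\ell(\ell+1)}{2}\,.
\end{equation}
For $\ell=1$ and $x\to\pi/2$, this reproduces the asymptotics of the dipole potential of \cite{Dipole} at $\xi\to0$, including the constants $-2/3$ for $p=2$ and $-7/5$ for $p=3$. The modes \eqref{exact} correspond to $\sin^{\ell+1}\!x\,\cos^{p-2}\!x$. For $p\geq5/2$ they satisfy the condition at infinity adopted in \cite{Dipole}. For $p=2$, that condition selects $\sin^{\ell+1}\!x\,\cos x$ instead, with $\omega^2=(\ell+1)(6-\ell)/6$, which is negative for $\ell\geq7$.

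\section{Growth rate at large radius}
\label{app:rate}

We take $p\geq2$, $\xi>0$ and $M>0$. Let $k_*$ be the real wave number conjugate to the tortoise coordinate $\int\sqrt F\,\dd r/\Phi$ on a slice of constant $t_*$. Then
\begin{equation}
k_r=\frac{w\,\omega+\sqrt T\,k_*}{\Phi}\,,\qquad \cG=T\left(\frac{\omega^2-k_*^2}{\Phi}-k_\perp^2\right).
\end{equation}
We set $k_\perp=\ell/r$ and $\omega=-k_*(1+d/r^2)$, and let $r\to\infty$ at fixed $d$ and $\ell/k_*$. Since $\sqrt T-w\sim1/(2r)$,
\begin{equation}
\cG\to2d\,k_*^2-\ell^2\,,\qquad
\frac{\cQ}{a_0}\to k_*^2\left[1-\frac{(d-\frac12)^2}{j}\right]+\frac{j-2}{2j}\,\ell^2\,.
\end{equation}
Both expressions vanish for $\ell^2=2d_0k_*^2$ and $d=d_0$, where $d_0$ is the positive root of $d^2-(j-1)d+\frac14-j$, given in \eqref{rate}. The intersection is transverse, so it persists at large finite $r$. We tune $\ell/k_*$ to it and denote by $\delta d$ the shift due to the mixing. At leading order, $\cP=0$ becomes
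\begin{equation}
-\frac{2(2d_0-1)}{j}\,a_0\,(\delta d)^2=\frac{4d_0^2}{r^4}\,\cM\,.
\end{equation}
With $\cM/a_0=pfN^4\Delta^2/(2j)$, this gives $(\delta d)^2=-pf\Delta^2d_0^2/(2d_0-1)$, which is negative. Substituting $f\sim\eta r^{-2p}$ and $\Delta\sim3M/r^3$ into $\mathrm{Im}\,\omega=|k_*\delta d|/r^2$, and restoring $\lambda$, we obtain \eqref{rate}.

\begin{thebibliography}{99}
\small
\bibitem{LIGO} B.~P.~Abbott et al., ``Observation of gravitational waves from a binary black hole merger,'' Phys. Rev. Lett. 116 (2016) 061102.
\bibitem{DHOST} D.~Langlois and K.~Noui, ``Degenerate higher derivative theories beyond Horndeski: evading the Ostrogradski instability,'' arXiv:1510.06930.
\bibitem{BC} E.~Babichev and C.~Charmousis, ``Dressing a black hole with a time-dependent Galileon,'' arXiv:1312.3204.
\bibitem{Hair1} A.~Bakopoulos, C.~Charmousis, P.~Kanti, N.~Lecoeur and T.~Nakas, ``Black holes with primary scalar hair,'' arXiv:2310.11919.
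\bibitem{Hair2} O.~Baake, A.~Cisterna, M.~Hassaine and U.~Hernandez-Vera, ``Endowing black holes with beyond-Horndeski primary hair: an exact solution framework for scalarizing in every dimension,'' arXiv:2312.05207.
\bibitem{Hair3} A.~Bakopoulos, N.~Chatzifotis and T.~Nakas, ``Compact objects with primary hair in shift and parity symmetric beyond Horndeski gravities,'' arXiv:2312.17198.
\bibitem{GLPV} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, ``Healthy theories beyond Horndeski,'' arXiv:1404.6495.
\bibitem{Axial} C.~Charmousis, S.~Iteanu, D.~Langlois and K.~Noui, ``Axial perturbations of black holes with primary scalar hair,'' JCAP 05 (2025) 102, arXiv:2503.22348.
\bibitem{TK} K.~Tomikawa and T.~Kobayashi, ``Perturbations and quasi-normal modes of black holes with time-dependent scalar hair in shift-symmetric scalar-tensor theories,'' arXiv:2101.03790.
\bibitem{LNR} D.~Langlois, K.~Noui and H.~Roussille, ``On the effective metric of axial black hole perturbations in DHOST gravity,'' arXiv:2205.07746.
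\bibitem{Antoniou} G.~Antoniou, ``Perturbations of black holes with primary hair: time evolutions, quasinormal modes and greybody factors,'' arXiv:2608.26984.
\bibitem{Radial} C.~Charmousis, S.~Iteanu, D.~Langlois and K.~Noui, ``Radial perturbations of black holes in DHOST theories,'' arXiv:2606.25972.
\bibitem{Dipole} S.~Iteanu, ``Dipolar perturbations of black holes in DHOST theories,'' arXiv:2611.38741.
\bibitem{BNI} S.~Bahamonde, T.~Nakas and S.~Iteanu, ``Nonreciprocal black holes with primary hair in beyond Horndeski gravity: exact solutions and stability,'' arXiv:2610.11712.
\bibitem{Boonserm} P.~Boonserm, A.~De Felice, R.~Nakarachinda, S.~Tsujikawa and P.~Wongjun, ``Perturbations and stability of black holes with static scalar hair in general GLPV theories,'' arXiv:2609.00664.
\bibitem{Peng} S.~Peng, J.~Tao, M.~Zhu and Y.-F.~Cai, ``A geometric no-go theorem for regular black holes in scalar-tensor theories,'' arXiv:2611.06460.
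\bibitem{dRZ} C.~de Rham and J.~Zhang, ``Perturbations of stealth black holes in degenerate higher-order scalar-tensor theories,'' arXiv:1907.00699.
\bibitem{TM} K.~Takahashi and H.~Motohashi, ``Black hole perturbations in DHOST theories: master variables, gradient instability, and strong coupling,'' arXiv:2106.07128.
\bibitem{MSV} S.~Mironov, M.~Sharov and V.~Volkova, ``Linear stability of a time-dependent, spherically symmetric background in beyond Horndeski theory and the speed of gravity waves,'' arXiv:2408.01480.
\bibitem{KV} K.~Kiselev and V.~Volkova, ``Monopole stability of time-dependent, spherically symmetric backgrounds in Horndeski theory,'' arXiv:2610.28592.
\bibitem{Reall} H.~S.~Reall, ``Causality in gravitational theories with second order equations of motion,'' arXiv:2101.11623.
\bibitem{BCEL} E.~Babichev, C.~Charmousis, G.~Esposito-Far\`ese and A.~Leh\'ebel, ``Hamiltonian vs stability and application to Horndeski theory,'' arXiv:1803.11444.
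\bibitem{SN} L.~Smulders and J.~Noller, ``Stable black hole solutions with cosmological hair,'' arXiv:2603.22398.
\bibitem{BLN} J.~Ben Achour, D.~Langlois and K.~Noui, ``Degenerate higher order scalar-tensor theories beyond Horndeski and disformal transformations,'' arXiv:1602.08398.
\bibitem{Lax} P.~D.~Lax, ``Asymptotic solutions of oscillatory initial value problems,'' Duke Math. J. 24 (1957) 627.
\bibitem{Mizohata} S.~Mizohata, ``Some remarks on the Cauchy problem,'' J. Math. Kyoto Univ. 1 (1961) 109.
\bibitem{Garding} L.~G\aa rding, ``An inequality for hyperbolic polynomials,'' J. Math. Mech. 8 (1959) 957.
\end{thebibliography}

\end{document}
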